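\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theo}{Theorem}
\newtheorem*{coro}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\mathrm{Int}}

\begin{document}

\title[On minimal genus trisections]{On minimal genus trisections of simply connected $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The manifold $\sharp^k(S^1\times S^2)$ has only one Heegaard splitting of minimal genus, and this splitting is a connected sum. We prove that both facts fail for trisections, even in the simply connected case: $(S^2\times S^2)\sharp(S^2\times S^2)$ has infinitely many pairwise non-diffeomorphic trisections of minimal genus which are not connected sums. The same holds for every closed simply connected $4$--manifold with even second Betti number, after adding a suitable number of copies of $S^2\times S^2$. Further, each of these diffeomorphism classes contains infinitely many isotopy classes. The trisections are built on the open book of a generalized square knot, and they are told apart by projecting their meridians to the pages.
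\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems govern the Heegaard splittings of $\sharp^k(S^1\times S^2)$: by Haken \cite{Haken} they decompose as connected sums, and by Waldhausen \cite{Wald} there is only one in each genus. Moussard \cite{Mou} showed that the uniqueness in minimal genus, in the isotopy version of Carvalho and Oertel \cite{CO}, quickly gives Laudenbach--Po\'enaru's theorem \cite{LP}. That theorem is in turn what allows Gay and Kirby \cite{GK} to describe a closed $4$--manifold by three handlebodies with a common boundary, that is, by a trisection. It is natural to ask whether trisections enjoy the same rigidity. Does a simply connected $4$--manifold have a unique trisection of minimal genus? Must a minimal genus trisection of $\sharp^n(S^2\times S^2)$ be a connected sum?

Both answers are positive in genus at most two, by Meier and Zupan \cite{MZ2}. Further classification results are due to Meier, Schirmer and Zupan \cite{MSZ} and to Aranda and Zupan \cite{AZ}, and the analogue of Haken's theorem is discussed by Lambert-Cole and Meier \cite{LCM}. In the other direction, Islambouli \cite{Isl} found manifolds with several minimal genus trisections; see also Takahashi \cite{Tak} for manifolds with boundary. Islambouli's invariant is the Nielsen class of a generating tuple of the fundamental group, so it says nothing about simply connected manifolds. We know of no closed simply connected example in the literature.

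We answer both questions in the negative. A trisection is {\em efficient} if its three sectors are balls. Its genus then equals the second Betti number, which is a lower bound for the genus of any trisection.

\begin{theo}[Theorem~\ref{th:main}]
Let $X$ be a closed $4$--manifold with an efficient trisection. Let $n\geq1$ be such that $2n\geq3b_2(X)$ and $b_2(X)+2n\equiv0\pmod 4$. Then $X\sharp^n(S^2\times S^2)$ has infinitely many pairwise non-diffeomorphic trisections that are efficient, hence of minimal genus, and irreducible.
\end{theo}

For $X=S^4$, this applies to $\sharp^n(S^2\times S^2)$ for all even $n\geq2$, starting in genus four. The hypothesis on $X$ disappears after stabilization.

\begin{coro}[Corollary~\ref{cor:stable}]
Let $X$ be a closed simply connected $4$--manifold. For all large $n$ with $b_2(X)+2n\equiv0\pmod4$, the manifold $X\sharp^n(S^2\times S^2)$ has infinitely many pairwise non-diffeomorphic irreducible trisections of minimal genus.
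\end{coro}

Our trisections have very few symmetries, so uniqueness fails a second time when diffeomorphism is replaced by isotopy.

\begin{theo}[Theorem~\ref{th:isotopy}]
The trisections of Theorem~\ref{th:main} can be chosen so that the symmetry group of each acts on the second homology group through a finite group. Each of them is then diffeomorphic to infinitely many pairwise non-isotopic trisections.
\end{theo}

The construction starts from one of Meier and Zupan \cite{MZDehn,MZsquare}. They take two of the handlebodies to be the halves of the open book of a generalized square knot, obtain the third by filling two pages with the same handlebody, and vary it by mapping classes that commute with the monodromy of the capped page. Here the two pages are filled with different handlebodies, which makes the trisection efficient and lets us insert an arbitrary summand $X$. The $4$--manifold is identified using their main theorem.

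The invariant comes from the following tension. On the capped page the monodromy is periodic, so there is much room to move the third handlebody. On the page itself it has infinite order, and this confines the reducing curves of the first two handlebodies to a bounded region of the curve graph. Projections to the pages of an open book were used in Heegaard theory by Bachman and Schleimer \cite{BS} and Johnson \cite{Johnson}. The estimates we need are due to Masur and Minsky \cite{MM1,MM2} and to Masur and Schleimer \cite{MS}.

\subsection*{Plan of the paper}
In Section~\ref{secConstruction}, we build the trisections and identify the underlying manifold. In Section~\ref{secMeridians}, we locate their meridians in the curve graph. In Section~\ref{secProofs}, we prove the results above and say which cases remain out of reach.

\subsection*{Conventions}
Manifolds are smooth and orientable, and closed manifolds are connected. A {\em curve} on a surface is an essential, non-peripheral simple closed curve, usually taken up to isotopy. We write $\iota(x,y)$ for the geometric intersection number and $T_x$ for the Dehn twist along $x$. Homology has integer coefficients. A diffeomorphism between trisections may permute the sectors and reverse the orientation.

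\section{Trisections built on an open book}
\label{secConstruction}

\subsection{Handlebodies and trisections}

Let $U$ be a handlebody whose boundary is identified with a closed surface $S$. A {\em meridian} of $U$ is a curve that bounds a disk in $U$. The set $\DD(U)$ of meridians determines $U$, so the mapping class group of $S$ acts on such handlebodies. A {\em cut system} is a family of disjoint meridians whose disks cut $U$ into a ball. We set $L_U=\ker\big(H_1(S)\to H_1(U)\big)$.

By a {\em $1$--handlebody} we mean a $4$--manifold $\natural^k(S^1\times D^3)$.

\begin{theorem}[Laudenbach--Po\'enaru \cite{LP}] \label{th:LP}
Every diffeomorphism of the boundary of a $1$--handlebody extends to the $1$--handlebody.
\end{theorem}

Hence a $4$--manifold $W$ with boundary $\sharp^k(S^1\times S^2)$ can be closed up by a $1$--handlebody in only one way. We denote the result by $\overline W$.

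A {\em trisection} of a closed $4$--manifold is a decomposition into three $1$--handlebodies, the {\em sectors}, whose pairwise intersections are handlebodies $U_1,U_2,U_3$ with common boundary a surface $\Sigma$. Its {\em genus} is that of $\Sigma$. Any triple of handlebodies whose pairwise unions are connected sums of copies of $S^1\times S^2$ defines a unique trisected manifold \cite{GK}. The trisection is {\em reducible} if some curve is a meridian of all three handlebodies. This is the case for every connected sum of two trisections of positive genus.

\begin{lemma} \label{lemma:handles}
A trisected manifold is obtained from the sector bounded by $U_1\cup U_2$ by attaching $2$--handles along a cut system of $U_3$, with the framing given by $\Sigma$, and then gluing the boundary connected sum of the other two sectors.
\end{lemma}
\begin{proof}
A neighborhood $U_3\times I$ of $U_3$ consists of these $2$--handles and of one $3$--handle. Seen from the other side, the latter is a $1$--handle joining the other two sectors.
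\end{proof}

In particular the genus is at least $b_2$, with equality for an efficient trisection, and a manifold with an efficient trisection is simply connected.

\subsection{Generalized square knots}

Fix $m\geq1$ and set $p=2m+1$. Let $K$ be the $(2,p)$ torus knot. Its fiber $P$ has genus $m$ and is a linear plumbing of Hopf bands with cores $c_1,\dots,c_{2m}$. Its monodromy is $f=T_{c_1}\cdots T_{c_{2m}}$. We use the following classical facts.
\begin{itemize}
\item We have $f(c_i)=c_{i+1}$ for $i<2m$, and $f^{2p}=T_{\partial P}$.
\item The map $f$ is freely isotopic to a map $f_0$ of order $2p$, and $P/f_0$ is a disk with two cone points, of orders $2$ and $p$.
\item The eigenvalues of $f$ on $H_1(P)$ are the roots of $(t^p+1)/(t+1)$.
\item The exterior $E_K$ of $K$ is a genus--$2$ handlebody with one $2$--handle attached.
\end{itemize}

Set $V=P\times[0,1]$, $S=\partial V$, $P_i=P\times\{i\}$ and $\sigma=\partial P\times\{\frac12\}$. Let $\rho$ be the restriction of $f\times\id$ to $S$. Choose a disk $E\subset\partial P\times(0,1)$, and set
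\[ F=S\setminus\Int(E),\qquad \varphi=\rho_{|F}. \]
Then $(F,\varphi)$ is an open book for $S^3$, whose binding is the {\em generalized square knot} $Q=K\sharp\overline K$. The curves $\sigma_i=\partial P_i$ are both isotopic to $\sigma$ in $S$, but they are distinct in $F$, and
\begin{equation} \label{eq:multitwist}
\varphi^{2p}=\big(T_{\sigma_0}T_{\sigma_1}^{-1}\big)^{\pm1}.
\end{equation}

\begin{theorem}[Meier--Zupan \cite{MZsquare}] \label{th:MZ}
A homotopy $4$--sphere built with no $1$--handle and two $2$--handles, one of which is attached along $Q$, is diffeomorphic to $S^4$.
\end{theorem}

\begin{lemma} \label{lemma:Gamma}
There is a separating curve $\sigma'\subset S$, invariant under $\rho$ up to isotopy, such that $\sigma$ and $\sigma'$ fill $S$.
\end{lemma}
\begin{proof}
Represent $\rho$ by the restriction of $f_0\times\id$. The quotient of $S$ is a sphere with cone points of orders $2,p,2,p$, and $\sigma$ is the preimage of a curve with one point of each order on each side. Take a second such curve which meets the first twice and pairs the points differently, so that each of the four complementary bigons contains one cone point. Let $\sigma'$ be its preimage. In the deck group $\Z/2p$, a product of elements of orders $2$ and $p$ is a generator, so $\sigma'$ is connected. It is separating. The components of $S\setminus(\sigma\cup\sigma')$ are polygons with $4$ or $2p$ sides, so the two curves are in minimal position and fill.
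\end{proof}

Let $\Gamma$ be the group generated by $T_\sigma$ and $T_{\sigma'}$ in the mapping class group of $S$. Its elements commute with $\rho$ and act trivially on $H_1(S)$. The element $\theta=T_\sigma T_{\sigma'}^{-1}$ is pseudo-Anosov \cite{Penner}.

\subsection{Two handlebodies}

Fix $j$ with $0\leq 2j\leq m$, and set $k=2m-2j$. Let $\ell\subset V$ be the link $(c_1\cup c_3\cup\dots\cup c_{2j-1})\times\{\frac12\}$, framed by one less than the framing given by $P\times\{\frac12\}$. Let $B$ be the result of surgery on $V$ along $\ell$. This amounts to cutting $V$ along $P\times\{\frac12\}$ and regluing by a product $\beta$ of twists along the curves $c_{2i-1}$. Thus $B$ is again an interval bundle with horizontal boundary $P_0\sqcup P_1$. In particular, every meridian of $B$ intersects $\sigma$. Note that $B=V$ when $j=0$.

Let $Z\cong E_K\times I$ be the mapping torus of $f\times\id:V\to V$.

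\begin{lemma} \label{lemma:B}
There is a manifold $Z'$, obtained from $Z$ by surgery on $j$ loops, in which the fiber $S\subset\partial Z$ bounds a properly embedded copy of $B$, and such that $Z'$ cut along $B$ is a $1$--handlebody of genus $k$. In particular, $B\cup\rho B\cong\sharp^k(S^1\times S^2)$.
\end{lemma}
\begin{proof}
Attaching $2$--handles to $V\times I$ along $\ell$ gives a cobordism from $V$ to $B$. Its double along $B$ is the result of surgery on the loops $\ell$ in $V\times I$. We define $Z'$ by substituting this double for a neighborhood of a fiber of $Z$.

Cutting $Z'$ along $B$ gives $P\times I\times I$ with $2$--handles attached along $c_1,c_3,\dots,c_{2j-1}$ in one end, and along their images $c_2,c_4,\dots,c_{2j}$ under $f$ in the other end. The cocore arcs $\tau_i$ of the Hopf bands cut $P$ into a disk and satisfy $|\tau_i\cap c_l|=\delta_{il}$. So the balls $\tau_i\times I\times I$ are the cocores of the $2m$ $1$--handles of $P\times I\times I$, and the $2$--handles cancel the first $2j$ of them. The boundary of the result is $B\cup\rho B$.
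\end{proof}

For $x\in H_1(S)=H_1(F)$, let $\qq(x)\in\Z/2$ be the self-linking number of $x$ for the Seifert form of $Q$, modulo $2$. The function $\qq$ is $\rho$--invariant and satisfies $\qq(x+y)=\qq(x)+\qq(y)+x\cdot y$. On $H_1(P_0)\oplus H_1(P_1)$ it is the sum of two copies of the corresponding function $\qq_K$ for $K$. As $\qq_K(c_i)=1$, the map $\beta$ preserves $\qq_K$. Since $L_B$ is the graph of $-\beta_*^{\pm1}$, it follows that $\qq$ vanishes on $L_B$ and on $L_{\rho B}$.

\begin{lemma} \label{lemma:A}
Let $X$ be a manifold with an efficient trisection of genus $2j$. There is a handlebody $A$ with boundary $S$ such that:
\begin{enumerate}
\item $A\cup B\cong A\cup\rho B\cong S^3$, and $(A,B,\rho B)$ is a trisection of $X$,
\item every meridian of $A$ intersects $\sigma$,
\item if $X$ is spin, then $\qq$ vanishes on $L_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:B} and the classification of Heegaard splittings of $\sharp^k(S^1\times S^2)$ \cite{Haken,Wald}, there is a geometric symplectic basis $(a_i,b_i)_{1\leq i\leq 2m}$ on $S$ such that $(b_1,\dots,b_{2m})$ is a cut system for $B$ and $(a_1,\dots,a_{2j},b_{2j+1},\dots,b_{2m})$ is one for $\rho B$. Place the trisection of $X$ on the first $2j$ handles, with two of its handlebodies given by the $b_i$ and the $a_i$. On each remaining handle, place the genus--$1$ trisection $(a_l,b_l,b_l)$ of $S^4$. This defines a handlebody $A$ satisfying (1).

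The Lagrangian $L_A$ is complementary to $L_B$. So it has a basis of the form $x_i=a_i+\sum_l s_{il}b_l$, where $s$ is a symmetric integer matrix. By Lemma~\ref{lemma:handles}, the upper left block of $s$, of size $2j$, is the intersection form of $X$ up to sign.

Property (1) is kept if we replace $A$ by its image under a mapping class that preserves $B$ and $\rho B$. Let $l>2j$. The twist $T_{b_l}$ is such a class, and it changes $s_{ll}$ by $\pm1$. The disks bounded by $b_l$ are cocores of $1$--handles of $B$ and $\rho B$ with the same feet. Sliding one foot around a curve parallel to $b_i$, $i\neq l$, is therefore another such class. It is a product of opposite twists along $b_i$ and along a band sum of $b_i$ and $b_l$. So it changes $s_{il}=s_{li}$ by $\pm1$, and it changes no other entry except $s_{ll}$. Hence the entries of $s$ outside the upper left block can be prescribed arbitrarily.

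We have $\qq(x_i)=\qq(a_i)+s_{ii}$. For $i\leq2j$, we have $a_i\in L_{\rho B}$, so $\qq(x_i)=0$ if $X$ is spin. For $i>2j$, we choose $s_{ii}$ so that $\qq(x_i)=0$. Since $\qq$ is additive on $L_A$, this gives (3).

The subgroup $H_1(P_0)$ is also complementary to $L_B$, so it has a basis $a_i+\sum_l r_{il}b_l$. It meets $L_A$ trivially if and only if $\det(s-r)\neq0$. As $4j\leq 2m$, there is a symmetric permutation matrix $s'$ whose upper left block of size $2j$ is zero. Replace $s$ by $s+ts'$, with $t$ even and large. This preserves (3) and gives $L_A\cap H_1(P_0)=0$. Taking orthogonals, we also get $L_A\cap H_1(P_1)=0$.

Suppose now that a meridian of $A$ lies in some $P_i$. If it separates $S$, it cuts off from $A$ a handlebody of positive genus which meets $S$ inside $P_i$. So in all cases $P_i$ contains a non-separating meridian of $A$, whose homology class is a non-zero element of $L_A\cap H_1(P_i)$. This contradiction proves (2).
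\end{proof}

\subsection{The trisections}

Write $S^3$ as the quotient of $F\times[0,2]$ in which $(x,0)$ is identified with $(\varphi(x),2)$, and $\{x\}\times[0,2]$ is collapsed for $x\in\partial F$. Denote the pages by $F_t$, and set
\[ U_1=F\times[0,1],\qquad U_2=F\times[1,2],\qquad \Sigma=F_0\cup_Q F_1. \]
This is a Heegaard splitting of $S^3$ of genus $4m$.

\begin{definition}
For $\psi\in\Gamma$, let $U_3^\psi$ be the following handlebody with boundary $\Sigma$. The curve $Q$ bounds a disk in it, which caps each of $F_0$ and $F_1$ to a copy of $S$. This disk cuts $U_3^\psi$ into $\psi B$, on the side of $F_0$, and $\psi A$, on the side of $F_1$. Set $\TT_\psi=(U_1,U_2,U_3^\psi)$.
\end{definition}

Attaching a $2$--handle along $Q$ turns each of $U_1$ and $U_2$ into $S\times I$. Hence
\[ U_1\cup U_3^\psi\cong\psi B\cup\psi A\qquad\text{and}\qquad U_2\cup U_3^\psi\cong\rho\psi B\cup\psi A. \]
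Since $\psi$ commutes with $\rho$, both are $3$--spheres by Lemma~\ref{lemma:A}. So $\TT_\psi$ is an efficient trisection of genus $4m$ of some manifold $X_\psi$.

\begin{proposition} \label{prop:manifold}
For all $\psi\in\Gamma$, the manifold $X_\psi$ is diffeomorphic to $X\sharp^{2m-j}(S^2\times S^2)$.
\end{proposition}
\begin{proof}
Choose cut systems $\mathbf b\subset F_0$ for $\psi B$ and $\mathbf a\subset F_1$ for $\psi A$. By Lemma~\ref{lemma:handles}, $X_\psi$ is obtained from $D^4$ by attaching $2$--handles along $\mathbf b\cup\mathbf a$, with the page framing, and a $4$--handle. Write $X_\psi=W\cup W'$, where $W$ is the union of $D^4$ and the handles attached along $\mathbf b$.

The surgery along $\mathbf b$ amounts to cutting $S^3$ along $F_0$, attaching $2$--handles along the two copies of $\mathbf b$, and gluing together the two disks into which the copies of $F_0$ have been compressed. Hence $Q$ bounds a disk in $\partial W$ which induces the zero framing. The union of this disk and $F_1$ is a Heegaard surface of $\partial W$, with handlebodies $\psi B$ and $\psi\rho B$. In particular $\partial W\cong\sharp^k(S^1\times S^2)$.

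We first identify $\overline W$. Let $Y$ be the ball $D^4$ with a $0$--framed $2$--handle attached along $Q$. Its boundary is the mapping torus of $\rho$. As $\psi$ commutes with $\rho$, we can glue $Z$ to $Y$ by a fiber-preserving diffeomorphism of the boundaries that restricts to $\psi$ on the fiber containing $F_0$. Now $Z\cong E_K\times I$ is built on its boundary with one $2$--handle, two $3$--handles and a $4$--handle. So $Y\cup Z$ is a homotopy sphere as in Theorem~\ref{th:MZ}, and $Y\cup Z\cong S^4$. Thus $Y\cup Z'$ is obtained from $S^4$ by surgery on $j$ loops. It is a connected sum of $j$ $S^2$--bundles over $S^2$.

On the other hand, Lemma~\ref{lemma:B} shows that $Y\cup Z'$ is obtained from $Y$ by attaching $2$--handles along $\mathbf b$ and then gluing a $1$--handlebody. The union of $Y$ and these handles is $W$ with a $2$--handle attached along the $0$--framed unknot $Q\subset\partial W$. By Theorem~\ref{th:LP}, we may cancel this handle with a $3$--handle. Hence $\overline W\cong Y\cup Z'$.

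Next, $W'$ consists of $2$--handles attached along $\mathbf a$ in the Heegaard surface of $\psi B\cup\psi\rho B$, and of a $4$--handle. By Lemma~\ref{lemma:handles}, applied to the trisection $(\psi A,\psi B,\psi\rho B)$ of $X$, it is the complement in $X$ of a sector of genus $k$. This sector is a neighborhood of a graph. Since $X$ is simply connected, the graph is isotopic to a standard one in a ball. So $W'\cong X\sharp\,\natural^k(S^2\times D^2)$, and
\[ X_\psi\cong X\sharp\big(W\cup\natural^k(S^2\times D^2)\big). \]
Surgery on the $k$ core spheres turns the second summand into $\overline W$. So this summand is obtained from $\overline W$ by surgery on $k$ loops. Altogether, $X_\psi$ is the connected sum of $X$ and of $j+k=2m-j$ $S^2$--bundles over $S^2$.

If $X$ is not spin, the sum with either bundle gives the same manifold \cite{Wall1}. Assume $X$ is spin. The intersection form of $X_\psi$ is the linking matrix of $\mathbf b\cup\mathbf a$, whose diagonal is given modulo $2$ by $\qq$. As $\psi$ acts trivially on homology and $\qq$ vanishes on $L_B$ and $L_A$, the form is even. So all the bundles are trivial.
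\end{proof}

\section{Meridians in the curve graph}
\label{secMeridians}

\subsection{Curve graphs and projections}

For a surface $G$ equal to $F$ or $S$, we denote by $d_G$ the distance in the curve graph, in which two curves are adjacent if they are disjoint. For curves $x$ and $y$ that intersect a curve $\gamma$, we denote by $d_\gamma(x,y)$ the diameter of the union of their projections to the annular graph of $\gamma$ \cite[Section~2.4]{MM2}. It satisfies the triangle inequality and is invariant under mapping classes that fix $\gamma$. We use the following results.
\begin{enumerate}
\item[(C1)] We have $d_G(x,y)\leq2\iota(x,y)+1$, and pseudo-Anosov classes have unbounded orbits \cite{MM1}.
\item[(C2)] We have $d_\gamma(x,T_\gamma^r x)\geq|r|$, and $\min_r d_\gamma(x,T_\gamma^r y)$ is bounded by a universal constant \cite[Section~2.4]{MM2}.
\item[(C3)] There is a constant $M$ such that, if $d_\gamma(x,y)>M$, then every geodesic from $x$ to $y$ has a vertex disjoint from $\gamma$ \cite[Theorem~3.1]{MM2}.
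\item[(C4)] If every meridian of a handlebody intersects $\gamma$, then $d_\gamma$ is bounded on the set of meridians \cite[Theorem~10.1]{MS}.
\end{enumerate}

Let $a\subset\Sigma$ be a curve that intersects $Q$, in minimal position. For $i=0,1$, its {\em projection} $\pi_i(a)$ is the set of curves in $F$ that are boundary components of a neighborhood of $\tau\cup\partial F$, for some arc $\tau$ of $a\cap F_i$. Every meridian of $U_1=F\times I$ intersects $Q$, since the pages are incompressible.
\begin{enumerate}
\item[(C5)] There is a constant $C$ such that $\pi_0(a)\cup\pi_1(a)$ has diameter at most $C$ for every meridian $a$ of $F\times I$ \cite[Lemma~12.20]{MS}.
\end{enumerate}

Finally, a curve in $F$ remains essential in $S$, and the induced map of curve graphs is $1$--Lipschitz. An essential arc $\tau\subset F$ closes up, by a chord of the disk $E$, to a curve $\hat\tau\subset S$. This curve is the image of both boundary components of a neighborhood of $\tau\cup\partial F$. For a curve $\tau\subset F$, we also write $\hat\tau$ for its image in $S$.

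\subsection{Reducing curves of the open book}

\begin{lemma} \label{lemma:quasifixed}
For every $D$ there is $R$ such that every curve $x\subset F$ with $d_F(x,\varphi x)\leq D$ satisfies $d_F(x,\sigma_0)\leq R$.
\end{lemma}
\begin{proof}
We may assume that $x$ intersects $\sigma_0$. Choose a curve $y\subset F$ that intersects $\sigma_0$ and misses $\sigma_1$. The twist $T_{\sigma_1}$ fixes $\sigma_0$ and all the curves $T_{\sigma_0}^r y$, and by (C2) one of the latter is uniformly close to $x$ for $d_{\sigma_0}$. Hence $d_{\sigma_0}(x,T_{\sigma_1}^e x)$ is bounded independently of $x$ and $e$. By \eqref{eq:multitwist} and (C2), there is then an integer $N>0$, independent of $x$, with $d_{\sigma_0}(x,\varphi^Nx)>M$.

By (C3), a geodesic from $x$ to $\varphi^Nx$ has a vertex disjoint from $\sigma_0$. Its length is at most $ND$, so $R=ND+1$ works.
\end{proof}

\begin{proposition} \label{prop:reducing}
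There is a constant $R$ with the following property. If $a$ is a meridian of both $U_1$ and $U_2$, and $\tau$ is an arc of $a\cap F_0$ or $a\cap F_1$, then $d_S(\hat\tau,\sigma)\leq R$.
\end{proposition}
\begin{proof}
Applying (C5) to $U_1$ and to $U_2$, we see that $\pi_0(a)\cup\pi_1(a)$ and $\varphi\pi_0(a)\cup\pi_1(a)$ both have diameter at most $C$. So $d_F(x,\varphi x)\leq2C$ for $x\in\pi_0(a)$. By Lemma~\ref{lemma:quasifixed}, $\pi_0(a)$ lies at uniformly bounded distance from $\sigma_0$, and hence so does $\pi_1(a)$. It remains to cap off $F$.
\end{proof}

\subsection{Meridians of the third handlebody}

For $\psi\in\Gamma$, set
\[ \delta(\psi)=\min\big\{d_S(\sigma,x)\;:\;x\in\DD(\psi A)\cup\DD(\psi B)\big\}. \]
The next inequality is the source of all our results.

\begin{proposition} \label{prop:key}
Let $a$ be a meridian of both $U_1$ and $U_2$, and let $c$ be a meridian of $U_3^\psi$ different from $Q$. Then
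\[ \delta(\psi)\leq R+2\,\iota(a,c)+3. \]
\end{proposition}
\begin{proof}
Put $a$, $c$ and $Q$ in pairwise minimal position. Let $D_c$ and $D_Q$ be disks in $U_3^\psi$ bounded by $c$ and $Q$, chosen to meet only along arcs. If they are disjoint, set $\tau=c$. Otherwise, let $\tau\subset c$ be the arc that cuts off an outermost subdisk of $D_c$. In both cases $\tau$ lies in some $F_i$, and $\hat\tau$ bounds a disk in one of the two pieces of $U_3^\psi$ cut along $D_Q$. As $\hat\tau$ is essential in $S$, it is a meridian of $\psi B$ or $\psi A$.

Let $\tau'$ be an arc of $a\cap F_i$. Two chords of $E$ meet at most once, so $\iota(\hat\tau,\hat\tau')\leq\iota(a,c)+1$. We conclude with (C1) and Proposition~\ref{prop:reducing}.
\end{proof}

\begin{lemma} \label{lemma:unbounded}
The function $\delta$ is unbounded on $\Gamma$.
\end{lemma}
\begin{proof}
Set $\DD=\DD(A)\cup\DD(B)$. Every element of $\DD$ intersects $\sigma$, so $d_\sigma$ is bounded on $\DD$ by (C4). Given $N\geq2$, use (C1) to choose $e$ with $d_S(\theta^e\sigma,\sigma)\geq N$. The curves $x_r=T_\sigma^r\theta^e\sigma$ are all at distance at least $N$ from $\sigma$. By (C2), if $r$ is large, then $d_\sigma(x_r,x)>M$ for all $x\in\DD$. By (C3), a geodesic from $x_r$ to $x$ then has a vertex disjoint from $\sigma$, so $d_S(x_r,x)\geq N-1$. Hence $\psi=(T_\sigma^r\theta^e)^{-1}$ satisfies $\delta(\psi)\geq N-1$.
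\end{proof}

\section{Non-uniqueness of minimal genus trisections}
\label{secProofs}

\subsection{Diffeomorphism classes}

\begin{theorem} \label{th:main}
Let $X$ be a closed $4$--manifold with an efficient trisection. Let $n\geq1$ be such that $2n\geq3b_2(X)$ and $b_2(X)+2n\equiv0\pmod4$. Then $X\sharp^n(S^2\times S^2)$ has infinitely many pairwise non-diffeomorphic trisections that are efficient and irreducible.
\end{theorem}
\begin{proof}
Write $b_2(X)=2j$ and $b_2(X)+2n=4m$. Then $m\geq1$, $2j\leq m$ and $n=2m-j$. By Proposition~\ref{prop:manifold}, each $\TT_\psi$ is an efficient trisection of $X\sharp^n(S^2\times S^2)$.

Suppose that a curve $a$ is a meridian of the three handlebodies of $\TT_\psi$. It is not $Q$, which is essential in $U_1$. Proposition~\ref{prop:key} with $c=a$ gives $\delta(\psi)\leq R+3$. So $\TT_\psi$ is irreducible as soon as $\delta(\psi)>R+3$.

For an efficient trisection $\TT=(U,U',U'')$ of genus at least two, let $\nu(\TT)$ be the minimum of $\iota(a,c)$, where $a$ is a meridian of both $U$ and $U'$, and $c$ is a non-separating meridian of $U''$. Such curves $a$ exist by Waldhausen's theorem, so $\nu(\TT)$ is finite. It is invariant under diffeomorphisms that respect the order of the handlebodies. Thus it takes at most three values on each diffeomorphism class.

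Since $Q$ separates $\Sigma$, Proposition~\ref{prop:key} gives $2\nu(\TT_\psi)\geq\delta(\psi)-R-3$. By Lemma~\ref{lemma:unbounded}, the irreducible trisections $\TT_\psi$ fall into infinitely many diffeomorphism classes.
\end{proof}

\begin{corollary} \label{cor:stable}
Let $X$ be a closed simply connected $4$--manifold. For all large $n$ with $b_2(X)+2n\equiv0\pmod4$, the manifold $X\sharp^n(S^2\times S^2)$ has infinitely many pairwise non-diffeomorphic irreducible trisections of minimal genus.
\end{corollary}
\begin{proof}
Closed simply connected $4$--manifolds with isomorphic intersection forms become diffeomorphic after adding enough copies of $S^2\times S^2$ \cite{Wall2}. By Rokhlin's theorem and the classification of indefinite forms, some $X'=X\sharp^r(S^2\times S^2)$ is therefore a connected sum of copies of $\pm\CP^2$, $S^2\times S^2$ and $\pm K3$. All these summands have efficient trisections \cite{GK,ST}, and hence so does $X'$. Apply Theorem~\ref{th:main} to $X'$.
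\end{proof}

\subsection{Isotopy classes}

A {\em symmetry} of $\TT_\psi$ is a diffeomorphism of $X_\psi$ that permutes the sectors.

\begin{theorem} \label{th:isotopy}
If $\delta(\psi)$ is large enough, then the symmetries of $\TT_\psi$ act on $H_2(X_\psi)$ through a finite group, and $X_\psi$ has infinitely many pairwise non-isotopic trisections diffeomorphic to $\TT_\psi$.
\end{theorem}
\begin{proof}
Fix a meridian $a_0$ of both $U_1$ and $U_2$, independent of $\psi$, and assume that $\delta(\psi)>R+2\iota(a_0,Q)+3$. We pass freely to subgroups of finite index. So let $g$ be a symmetry that preserves the orientation and each sector. It then preserves each handlebody and the orientation of $\Sigma$.

The curve $g(a_0)$ is a meridian of $U_1$ and $U_2$, the curve $g(Q)$ is a meridian of $U_3^\psi$, and $\iota(g(a_0),g(Q))=\iota(a_0,Q)$. By Proposition~\ref{prop:key}, $g(Q)=Q$ up to isotopy. We may then assume that $g$ preserves $F_0$ and $F_1$. It induces on them mapping classes $g_0$ and $g_1$ of $F$, where isotopies are free on the boundary. Such classes are determined by their outer action on $\pi_1(F)$. Since $g$ extends over $U_1$, we get $g_0=g_1$. Since it extends over $U_2$, we get $\varphi g_0\varphi^{-1}=g_1$.

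So $g_0$ commutes with $\varphi$. By \eqref{eq:multitwist}, it fixes $\sigma_0$ and $\sigma_1$, and thus it preserves $P_0$ and $P_1$. On each $H_1(P_i)$, it acts by a symplectic automorphism that commutes with $f_*$. The eigenvalues of $f_*$ are simple, non-real and of modulus one. Hence the centralizer of $f_*$ in $\mathrm{Sp}(2m,\R)$ is a compact torus, which has finitely many integer points. It follows that the symmetries act on $H_1(\Sigma)$ through a finite group.

Let $X_3$ be the sector bounded by $U_1\cup U_2$. The manifold $X_\psi$ is obtained from $X_3\cup U_3^\psi$ by attaching two $4$--cells, and $X_3$ is a ball. This gives equivariant maps
\[ H_2(X_\psi)\cong H_2(X_\psi,X_3)\cong H_2(U_3^\psi,\Sigma)\hookrightarrow H_1(\Sigma), \]
which prove the first assertion.

The manifold $X_\psi$ is the connected sum of $S^2\times S^2$ and of a simply connected manifold with indefinite intersection form. By Wall \cite{Wall1}, every automorphism of its intersection form is induced by a diffeomorphism. These automorphisms form an infinite group. If $h(\TT_\psi)$ and $h'(\TT_\psi)$ are isotopic, then $h^{-1}h'$ is isotopic to a symmetry. So diffeomorphisms whose actions on homology lie in distinct cosets of the finite group above give non-isotopic trisections.
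\end{proof}

\subsection{The remaining cases}

The genus of $\TT_\psi$ is a multiple of four, because the page has even genus. Our method thus says nothing about manifolds whose second Betti number is not divisible by four. In particular, it leaves open whether an efficient trisection of genus three can be irreducible; by \cite{MZ2}, this is the only genus below four in which uniqueness could fail. The construction also produces $S^2\times S^2$ summands, so it does not reach definite manifolds or the $K3$ surface itself.

Finally, Proposition~\ref{prop:key} concerns the curves on one fixed surface. It gives no lower bound on the number of stabilizations needed to make two trisections $\TT_\psi$ isotopic. It does not tell either whether the framed links $\mathbf b\cup\mathbf a$ are related by handle slides along arbitrary bands.

\begin{thebibliography}{MSZ16}

\bibitem[AZ25]{AZ} R.~Aranda and A.~Zupan, \emph{Manifolds with weakly reducible genus-three trisections are standard}, arXiv:2503.04607.

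\bibitem[BS05]{BS} D.~Bachman and S.~Schleimer, \emph{Surface bundles versus Heegaard splittings}, Comm. Anal. Geom. \textbf{13} (2005).

\bibitem[CO05]{CO} L.~N. Carvalho and U.~Oertel, \emph{A classification of automorphisms of compact $3$--manifolds}, preprint, 2005.

\bibitem[GK16]{GK} D.~Gay and R.~Kirby, \emph{Trisecting $4$--manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.

\bibitem[Hak68]{Haken} W.~Haken, \emph{Some results on surfaces in $3$--manifolds}, Studies in Modern Topology, Math. Assoc. Amer., 1968, 39--98.

\bibitem[Isl21]{Isl} G.~Islambouli, \emph{Nielsen equivalence and trisections}, Geom. Dedicata \textbf{214} (2021).

\bibitem[Joh11]{Johnson} J.~Johnson, \emph{Heegaard splittings and open books}, preprint, 2011.

\bibitem[LM22]{LCM} P.~Lambert-Cole and J.~Meier, \emph{Bridge trisections in rational surfaces}, J. Topol. Anal. \textbf{14} (2022).

\bibitem[LP72]{LP} F.~Laudenbach and V.~Po\'enaru, \emph{A note on $4$--dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972), 337--344.

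\bibitem[MM99]{MM1} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem[MM00]{MM2} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem[MS13]{MS} H.~Masur and S.~Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. \textbf{26} (2013), 1--62.

\bibitem[MSZ16]{MSZ} J.~Meier, T.~Schirmer and A.~Zupan, \emph{Classification of trisections and the Generalized Property R Conjecture}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4983--4997.

\bibitem[MZ17]{MZ2} J.~Meier and A.~Zupan, \emph{Genus-two trisections are standard}, Geom. Topol. \textbf{21} (2017), 1583--1630.

\bibitem[MZ18]{MZDehn} J.~Meier and A.~Zupan, \emph{Characterizing Dehn surgeries on links via trisections}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 10887--10893.

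\bibitem[MZ22]{MZsquare} J.~Meier and A.~Zupan, \emph{Generalized square knots and homotopy $4$--spheres}, J. Differential Geom. \textbf{122} (2022), 69--129.

\bibitem[Mou24]{Mou} D.~Moussard, \emph{On diffeomorphisms of $4$--dimensional $1$--handlebodies}, arXiv preprint, December 2024.

\bibitem[Pen88]{Penner} R.~Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. \textbf{310} (1988), 179--197.

\bibitem[ST18]{ST} J.~Spreer and S.~Tillmann, \emph{The trisection genus of standard simply connected PL $4$--manifolds}, 34th International Symposium on Computational Geometry, LIPIcs \textbf{99}, 2018.

\bibitem[Tak26]{Tak} N.~Takahashi, \emph{Distinguishing diffeomorphism types of relative trisections}, arXiv:2602.14151.

\bibitem[Wal68]{Wald} F.~Waldhausen, \emph{Heegaard-Zerlegungen der $3$--Sph\"are}, Topology \textbf{7} (1968), 195--203.

\bibitem[Wa64a]{Wall1} C.~T.~C. Wall, \emph{Diffeomorphisms of $4$--manifolds}, J. London Math. Soc. \textbf{39} (1964), 131--140.

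\bibitem[Wa64b]{Wall2} C.~T.~C. Wall, \emph{On simply-connected $4$--manifolds}, J. London Math. Soc. \textbf{39} (1964), 141--149.

\end{thebibliography}

\end{document}
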